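\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbb{F}}

\title{Distributed Linear Computation with Vanishing Error:\\ When is Slepian-Wolf Binning Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several users observe linear functions of uniform data over a finite field and encode them separately for a receiver, which wants another linear function. Slepian-Wolf binning delivers all the data, and we ask when a smaller sum rate suffices. We first treat the harmonic four-line instance, where three users hold $a$, $b$ and $a+b$ and the receiver wants $a-b$. Every zero-error code for this instance reveals $(a,b)$ and needs sum rate $2$. Sun recently asked whether the same holds under vanishing error. We show that it does not: the sum rate is at most $2-c$, for an absolute constant $c>0$, over every field of odd characteristic. The zero-error and vanishing-error capacities of distributed linear computation therefore differ, even for uniform data and three users. We then treat arbitrary linear data and demands, and give a linear-algebraic condition under which Slepian-Wolf binning is sum-rate optimal for any number of users. We prove that the condition is also necessary for three users over every finite field, and for any number of users in characteristic two.
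\end{abstract}

\section{Introduction}
Slepian and Wolf \cite{SW} showed that separately encoded sources can be recovered at a sum rate equal to their joint entropy. K\"orner and Marton \cite{KM} showed that a receiver which wants only a function of the sources may need less. Such a saving is possible exactly when the messages can determine the function while leaving the receiver with a positive rate of equivocation about the sources. Deciding when this happens is a basic problem in distributed source coding, going back to Han and Kobayashi \cite{HK}.

In this paper, we study the problem for uniform data, with linear observations and a linear demand over $\F_q$. We begin with the \emph{four-line instance}. Three users hold $a$, $b$ and $a+b$, where $a$ and $b$ are independent and uniform, and the receiver wants $a+\lambda b$ for a fixed $\lambda\notin\{0,1\}$. Delivering all the data costs sum rate $2$. In odd characteristic, the instance is called \emph{harmonic} if $\lambda\in\{-1,2,1/2\}$.

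Sun \cite{Sun1} studied this instance in connection with the four subspace problem. In the harmonic case, the zero-error sum rate is exactly $2$. In \cite[Section 5]{Sun1}, he asks whether vanishing error also forces the equivocation of $(a,b)$ given the messages to be sublinear in the block length. He also notes that the four-line instance, with $\lambda$ in the prime field, is the smallest configuration with uniform data for which it is unknown whether the two error criteria give the same capacity. We answer both questions in the negative.

We next allow arbitrary linear observations and demands. For three users, we characterize the instances in which Slepian-Wolf binning is optimal. The four-line instance is the only difficult case in this characterization.

\medskip\noindent
\textbf{Related Work}: Han and Kobayashi \cite{HK} characterized the functions of two sources for which the Slepian-Wolf region is optimal for \emph{every} source of full support. Watanabe \cite{Wat} obtained further conditions for more encoders. Linearly dependent observations do not have full support, so these results do not apply here. For a \emph{given} source, Nair and Wang \cite{NW} gave sufficient conditions for optimality in the modulo-sum problem, and Tsujino and Watanabe \cite{TW} recently settled the case of two binary sources.

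The codes in \cite{TW} are multi-letter versions of the scheme of Ahlswede and Han \cite{AH}, which combines quantization, binning and linear hashing. Ours have the same form; what is new is the quantizers. One of them uses the classical fact that a simplex has many more differences than sums \cite{HRY}. Codes for non-harmonic $\lambda$ are studied in \cite{Sun1}, and generic instances in \cite{Sun2}. Under vanishing error the non-harmonic case is elementary, and we include it for completeness. Gaps between the two error criteria are well known for general correlated sources \cite{Wit}. Here the gap occurs in a problem that is entirely linear and uniform.

\medskip\noindent
\textbf{Summary of Main Results}: In Section \ref{sec:four}, we show that the vanishing-error sum rate of the four-line instance is below $2$, and that in the harmonic case the gap to the zero-error value is bounded away from zero uniformly over all fields. In Section \ref{sec:gen}, we define stable subspaces and show that Slepian-Wolf binning is optimal if the kernel of the demand contains no nonzero stable subspace. For three users, or in characteristic two, this is the only way it can be optimal. Section \ref{sec:ex} gives an explicit harmonic code for characteristic at least five. Characteristic three needs a different construction, based on a projective plane, which is given in the Appendix.

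\section{Main Results}
Throughout, $q$ is a power of a prime $p$. Logarithms are to base $2$, and rates are in $q$-ary symbols per sample.

\subsection{The Four-Line Instance}\label{sec:four}
Let $W=(a,b)$ be uniform on $\F_q^2$, and let $W^n$ consist of $n$ i.i.d.\ copies. Users $1$, $2$ and $3$ observe $a^n$, $b^n$ and $a^n+b^n$, respectively. User $k$ sends a function $J_k\in\{1,\ldots,M_k\}$ of its observation. From $J=(J_1,J_2,J_3)$, the receiver estimates $Z^n$, where $Z=a+\lambda b$.

A sum rate $R$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has $\sum_k\log M_k\leq n(R+\epsilon)\log q$ and block error probability at most $\epsilon$. We write $R^*$ for the least achievable sum rate, and $R_0$ for the corresponding value when the error probability must be zero. Clearly, $R^*\leq R_0\leq 2$.

\begin{Theo}\label{thm:four}
Let $p$ be odd and $\lambda\in\F_p\setminus\{0,1\}$. Then $R^*<2$. Moreover, there is an absolute constant $c>0$ such that, whenever $\lambda$ is harmonic,
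\begin{align}
R^*\leq 2-c\qquad\mbox{and}\qquad R_0=2.
\end{align}
\end{Theo}
The proof is in the Appendix. The equality $R_0=2$ is from \cite{Sun1}, and we repeat its short proof.

Our codes work on blocks of $D$ samples. When $W$ and $Z$ appear with a quantizer, they denote such a block. The scheme has three steps:
\begin{enumerate}
\item User $k$ applies a quantizer $\psi_k$ to its block. The triple $\Psi=(\psi_1,\psi_2,\psi_3)$ is delivered by Slepian-Wolf binning.
\item User $k$ may also compute a binary vector $\sigma_k$ from its block. All three users hash these vectors with one linear map, and the receiver decodes $\Sigma_1=\sigma_1+\sigma_3$ and $\Sigma_2=\sigma_2+\sigma_3$ over $\F_2$.
\item Users $1$ and $2$ hash their data with one linear map, and the receiver decodes $Z$.
\end{enumerate}

\begin{Lem}\label{lem:code}
Let $q=p$. For any quantizers $\psi_k$ and any maps $\sigma_k$ into $\F_2^t$, we have $R^*\leq 2-\Gamma/(D\log p)$, where
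\begin{align}
\Gamma=H(W|\Psi)-3\max_{j=1,2}H(\Sigma_j|\Psi)-2H(Z|\Psi,\Sigma_1,\Sigma_2).\label{eq:Gamma}
\end{align}
In particular, constant maps $\sigma_k$ give $\Gamma=H(W|\Psi)-2H(Z|\Psi)$.
\end{Lem}

We call the set of blocks with a given value of $\Psi$ a \emph{cell}. Since $W$ is uniform, $H(W|\Psi)$ is the expected logarithm of the size of the cell containing $W$. We therefore need quantizers for which most of this uncertainty lies in cells on which $Z$ is constant.

\begin{Remark}
A code of sum rate at most $2-c/2$ has $H(W^n|J)\geq (c/2)\,n\log q$. Hence, in the harmonic case, vanishing error does not force the equivocation to be $o(n)$.
\end{Remark}

\subsection{Arbitrary Linear Data and Demands}\label{sec:gen}
Now let $W$ be uniform on $V=\F_q^m$. User $k\in\{1,\ldots,K\}$ observes $A_kW$, and the receiver wants $Z=BW$, where $A_k$ and $B$ are linear maps. We assume that the users jointly determine $W$, i.e., $\bigcap_k\ker A_k=\{0\}$. Codes, $R^*$ and $R_0$ are defined as before, now with $K$ encoders. The Slepian-Wolf sum rate is $m$, and $R^*\leq R_0\leq m$.

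For a set $S$ of users, let
\begin{align}
N_S=\bigcap_{k\in S}\ker A_k,\qquad N_\emptyset=V.
\end{align}
Note that $N_S\cap N_{S^c}=\{0\}$. We call a subspace $N\subseteq V$ \emph{stable} if, for every $S$,
\begin{align}
N\subseteq N_S+N_{S^c}\quad\Longrightarrow\quad N=(N\cap N_S)+(N\cap N_{S^c}).\label{eq:stable}
\end{align}

\begin{Theo}\label{thm:gen}
If $\ker B$ contains no nonzero stable subspace, then $R^*=m$. If $\ker B$ contains a nonzero stable subspace, and either $K\leq3$ or $p=2$, then $R^*<m$.
\end{Theo}
The proof is in the Appendix. In the achievability part, each user withholds at most one $\F_p$-symbol per block and bins the rest. Either the withheld symbols are not needed at all, or they form a four-line instance, to which Theorem \ref{thm:four} applies.

\begin{Remark}
The condition is checked by linear algebra. Start from $N=\ker B$. While some $S$ violates (\ref{eq:stable}), replace $N$ by $(N\cap N_S)+(N\cap N_{S^c})$. Each replacement lowers the dimension and retains every stable subspace of $N$. After at most $m$ replacements, we reach the largest stable subspace of $\ker B$.
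\end{Remark}

\begin{Remark}
In the four-line instance, $\ker B$ is a line different from the three lines $\ker A_k$, so it is stable. Thus $R^*<2$ for every $q$ and every $\lambda\in\F_q\setminus\{0,1\}$. By Theorem \ref{thm:four}, the second part of Theorem \ref{thm:gen} would be false with $R_0$ in place of $R^*$.
\end{Remark}

\section{Example: The Harmonic Instance for $p\geq5$}\label{sec:ex}
Let $q=p\geq5$ and $Z=a-b$. Call elements $e_1,\ldots,e_\ell$ of an abelian group a \emph{simplex} if there is no nontrivial relation $\sum_i n_ie_i=0$ with integers $|n_i|\leq4$ that sum to zero. Given a simplex, consider the following quantizers:
\begin{itemize}
\item User $1$ merges $e_1,\ldots,e_\ell$ into one symbol.
\item User $2$ merges $-e_1,\ldots,-e_\ell$ into one symbol.
\item User $3$ merges $e_u-e_v$ with $e_v-e_u$, separately for each pair $u\neq v$.
\end{itemize}
All other values are reported exactly. The next lemma describes how the three observations can change within a cell.

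\begin{Lem}\label{lem:simplex}
Let $\delta_1=e_k-e_i$ and $\delta_2=e_j-e_l$, and let $\delta_3$ be either $0$ or $2(e_u-e_v)$ with $u\neq v$. Suppose that $\delta_1+\delta_2=\delta_3$ and that the three are not all zero. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\delta_3=0$, $i=j$ and $k=l\neq i$;
\item[(b)] $\delta_3\neq0$, $k=j=u$ and $i=l=v$.
\end{enumerate}
In both cases, $\delta_1$ and $\delta_2$ are nonzero.
\end{Lem}
To prove this, compare coefficients in $\delta_1+\delta_2=\delta_3$. If $\delta_3=0$, the multisets $\{k,j\}$ and $\{i,l\}$ coincide, and $k\neq i$, which gives (a). Otherwise, $e_u$ has coefficient $2$ and $e_v$ has coefficient $-2$ in $\delta_1+\delta_2$, which gives (b).

It follows that the cells with more than one element are
\begin{align}
\{(e_i,-e_j),(e_j,-e_i)\}\ \ \mbox{for } i<j,\qquad\mbox{and}\qquad \{(e_i,-e_i):1\leq i\leq \ell\}.
\end{align}
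On a cell of the first kind, $Z=e_i+e_j$ is constant. On the last cell, $Z$ takes $\ell$ different values. Take $D=2$ and the simplex $(0,0),(1,0),(0,1)$ in $\F_p^2$. Then
\begin{align}
H(W|\Psi)=\frac{6+3\log3}{p^4},\qquad H(Z|\Psi)=\frac{3\log 3}{p^4},
\end{align}
and Lemma \ref{lem:code} gives
\begin{align}
R^*\leq 2-\frac{6-3\log3}{2p^4\log p}<2.\label{eq:ex}
\end{align}
For $p=5$, this yields $R^*<1.9996$, whereas $R_0=2$.

The example shows why the two criteria differ. A harmless confusion between $(a,b)$ and $(a+d,b+d)$ always creates a harmful one, between $(a+d,b)$ and $(a,b+d)$. A zero-error code can afford none of these. However, the harmful confusions need not be distinct. Here, $\ell(\ell-1)$ harmless points create only $\ell$ harmful points, and correcting those costs less than is saved.

\section{Conclusions}
We showed that the harmonic four-line instance has a strictly smaller sum rate under vanishing error than under zero error, in every odd characteristic. Using this, we characterized the optimality of Slepian-Wolf binning for all three-user linear computation problems with uniform data, and for any number of users in characteristic two. The gaps we prove are small and have not been optimized, and we do not determine the exact value of $R^*$ for the four-line instance. We also do not know whether the condition of Theorem \ref{thm:gen} is necessary for four or more users in odd characteristic.

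\section{Appendix}
\subsection{Proof of Lemma \ref{lem:code}}
We use the standard linear hashing argument \cite{KM,AH}. Let $(S_i,Y_i)$, $i=1,\ldots,n$, be i.i.d., with $S_i$ in a finite vector space over a prime field. Let $L$ be a uniformly random linear map on $S^n$, with at least $n(H(S|Y)+2\epsilon)$ output bits. Given $Y^n$, at most $2^{n(H(S|Y)+\epsilon)}$ sequences have conditional probability at least $2^{-n(H(S|Y)+\epsilon)}$, and $S^n$ is among them with probability tending to one. The probability that another of them has the same image under $L$ is at most $2^{-n\epsilon}$. Hence $S^n$ can be decoded from $(LS^n,Y^n)$ with vanishing error.

Now code over $n$ blocks. Delivering $\Psi^n$ costs
\begin{align}
H(\Psi)=2D\log p-H(W|\Psi)
\end{align}
bits per block \cite{SW}. Next, each user sends $L\sigma_k^n$, where $L$ has rate just above $\max_jH(\Sigma_j|\Psi)$. By linearity, the receiver knows $L\Sigma_1^n$ and $L\Sigma_2^n$, and it decodes both sequences. Finally, users $1$ and $2$ send the images of their data under a common $\F_p$-linear map of rate just above $H(Z|\Psi,\Sigma_1,\Sigma_2)$. The receiver forms the image of $Z^n$ and decodes it. The total error probability, averaged over the linear maps, tends to zero, so good deterministic maps exist. Adding the three costs gives (\ref{eq:Gamma}).

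\subsection{Proof of Theorem \ref{thm:four}}
Since $\lambda\in\F_p$, one sample over $\F_q$ consists of $\log_pq$ independent samples of the same instance over $\F_p$. For achievability, we may therefore take $q=p$.

The instance has a symmetric form. Let $\mu=(-\lambda,1,\lambda-1)$, whose entries are nonzero and sum to zero, and let
\begin{align}
T_1=a/\mu_1,\qquad T_2=b/\mu_2,\qquad T_3=-(a+b)/\mu_3.
\end{align}
Then $T$ is uniform subject to $\mu\cdot T=0$, and $Z=-\lambda(T_1-T_2)$. Knowing $Z$ is equivalent to knowing $T$ modulo multiples of $(1,1,1)$. The instance is harmonic exactly when two entries of $\mu$ are equal. In that case, after permuting the users, we may assume $\lambda=-1$.

\subsubsection{Achievability: Non-Harmonic $\lambda$}
Take $D=1$, and let user $k$ merge the two values $T_k\in\{0,1\}$. Two points of a cell differ by a nonzero $t\in\{0,\pm1\}^3$ with $\mu\cdot t=0$.

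Such a $t$ cannot have exactly one nonzero entry. If it has exactly two, then $\mu_r=\pm\mu_s$ for some $r\neq s$. The plus sign is the harmonic case, and the minus sign forces the third entry of $\mu$ to vanish. If $t$ has three nonzero entries that are not all equal, then $\mu\cdot t=\pm2\mu_k\neq0$ for some $k$. Thus $t=\pm(1,1,1)$, and $H(Z|\Psi)=0$. The points $(0,0,0)$ and $(1,1,1)$ share a cell, so $\Gamma>0$.

\subsubsection{Achievability: $\lambda=-1$ and $p\geq5$}
By (\ref{eq:ex}), $R^*<2$ for each such $p$. We now obtain a gap that does not depend on $p$, by applying the quantizers of Section \ref{sec:ex} to the digits of a single sample.

Let $e_i=5^{i-1}$ for $1\leq i\leq8$. These form a simplex in $\mathbb{Z}$. Put $E=5^7$ and $Q=5^8$. For $p\geq2Q$, choose $h\geq1$ such that $M=Q^h$ satisfies $2M\leq p<2QM$. Represent the three observations by integers in $[0,p)$, written in base $Q$. In each of the $h$ lowest digits, the users act as follows:
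\begin{itemize}
\item If its integer is below $M$, user $1$ merges the digit values $e_1,\ldots,e_8$.
\item If its integer is below $M$, user $2$ merges the digit values $E-e_1,\ldots,E-e_8$.
\item If its integer is below $2M$, user $3$ merges $E+e_u-e_v$ with $E+e_v-e_u$, for each pair $u\neq v$.
\end{itemize}
Everything else is reported exactly.

Consider two points of a cell, and let $\delta_{k,t}$ be the change in digit $t$ of user $k$. Then
\begin{align}
\sum_{t<h}(\delta_{1,t}+\delta_{2,t}-\delta_{3,t})Q^t\equiv0\pmod p.
\end{align}
Each coefficient is less than $4E<Q$ in absolute value, so the sum is less than $M<p$ in absolute value. It therefore vanishes as an integer, and hence so does each coefficient. Conversely, any digit changes that respect the quantizers and satisfy $\delta_{1,t}+\delta_{2,t}=\delta_{3,t}$ for all $t$ lead to a point of the same cell. A cell is thus a product over the digits.

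By Lemma \ref{lem:simplex}, the cell is a single point unless $a,b<M$. In that case $a+b<p$, so there is no reduction modulo $p$. Again by Lemma \ref{lem:simplex}, the factor at digit $t$ is nontrivial in exactly two cases:
\begin{enumerate}
\item[(a)] $(a_t,b_t)=(e_i,E-e_i)$. The factor has $8$ elements.
\item[(b)] $(a_t,b_t)=(e_i,E-e_j)$ with $i\neq j$, and there is no carry into digit $t$ in the addition $a+b$. The factor has $2$ elements, and the change does not affect $Z$.
\end{enumerate}
Let $n_a$ and $n_b$ be the numbers of digits of these two kinds, taken to be zero unless $a,b<M$. Then $H(W|\Psi)=\mathbb{E}[3n_a+n_b]$ and $H(Z|\Psi)\leq\mathbb{E}[3n_a]$.

Given $a,b<M$, the $h$ lowest digits of $a$ and $b$ are independent and uniform. The absence of a carry into digit $t$ has probability at least $1/2$, and is independent of $(a_t,b_t)$. Therefore,
\begin{align}
\Gamma\geq\mathbb{E}[n_b-3n_a]\geq\left(\frac Mp\right)^2\frac{h}{Q^2}\left(\frac{56}{2}-3\cdot 8\right)\geq\frac{h}{Q^4}.
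\end{align}
Since $\log p<1+(h+1)\log Q<40h$, we get $R^*\leq2-1/(40Q^4)$ for all $p\geq2Q$. Only finitely many primes remain. Each has a positive gap, by (\ref{eq:ex}) or, for $p=3$, by the construction below. This gives the constant $c$.

\subsubsection{Achievability: $p=3$}
Here $\mu$ has three equal entries, so every pair of users produces harmful confusions, and a simplex is no longer enough. Let $x_1=a$, $x_2=b$ and $x_3=-(a+b)$ denote the users' blocks. Then $x_1+x_2+x_3=0$, and $Z=x_1-x_2=x_2-x_3=x_3-x_1$. The problem is symmetric in the three users.

\medskip\noindent
\textit{Quantizers.} Take the projective plane over $\F_{127}$. It has $\nu=127^2+127+1$ points and equally many lines. Each line contains $s=128$ points, and each point lies on $s$ lines. We write $i,j$ for lines and $u,v$ for points. Let $G=\F_3^{4\nu}$ have a basis consisting of vectors $\alpha_i$, $\gamma_j$ indexed by lines and $\beta_u$, $\eta_v$ indexed by points. Each user marks the vectors of $G$ in its row of the following table.
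\begin{center}
\begin{tabular}{c|l|l|c}
user & side $0$ & side $1$ & label\\\hline
$1$ & $-\alpha_i-\beta_u$,\quad $u\in i$ & $\gamma_j+\eta_v$,\quad $v\in j$ & $*$\\
$2$ & $\beta_u-\gamma_j+\eta_v$,\quad $v\in j$ & $\alpha_i-\beta_u-\eta_v$,\quad $u\in i$ & $(u,v)$\\
$3$ & $\alpha_i+\gamma_j-\eta_v$,\quad $v\in j$ & $-\alpha_i+\beta_u-\gamma_j$,\quad $u\in i$ & $(i,j)$
\end{tabular}
\end{center}
If $x_r$ is marked, then $\psi_r$ is its label and $\sigma_r$ is its side. Otherwise, $\psi_r=x_r$ and $\sigma_r=0$.

\medskip\noindent
\textit{Cells.} The set of marked users is constant on a cell, and so is the sum of their vectors. A cell with at most one marked user is a single point. The $\alpha$-coordinates of a marked vector of user $r$ add up to $r-2+\sigma_r$ modulo $3$. Hence the sum of the sides of the marked users is constant modulo $3$ on a cell. It is $0$ modulo $3$ when all three users are marked.

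Suppose that all three users are marked. They are then on the same side, and $x_1+x_2+x_3=0$ forces them to use the same indices $i,u,j,v$, with $u\in i$ and $v\in j$. The labels determine these indices. The cell consists of the side-$0$ triple and the side-$1$ triple, which differ by $\alpha_i+\beta_u+\gamma_j+\eta_v$ at every user. So $Z$ is constant on the cell. There are $\nu^2s^2$ such cells, which we call \emph{diagonal}.

Suppose next that exactly two users are marked and are on the same side. They then stay on that side throughout the cell. Given the labels, different users vary in disjoint groups of coordinates: $(\alpha,\beta)$, $\gamma$ and $\eta$ on side $0$, and $(\gamma,\eta)$, $\alpha$ and $\beta$ on side $1$. Their sum determines both vectors, and the cell is a single point.

Finally, suppose that two users are marked on opposite sides. The third is then necessarily unmarked. In each case below, we list the sum of the two vectors, first for sides $(0,1)$ and then for sides $(1,0)$.
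\begin{itemize}
\item \emph{Users $2$ and $3$, with labels $(u,v)$ and $(i,j)$.} The sums are
\begin{align}
&-\alpha_i+\beta_u+\beta_{u'}-\gamma_j-\gamma_{j'}+\eta_v, && v\in j',\ u'\in i,\\
&\alpha_i+\alpha_{i'}-\beta_u+\gamma_j-\eta_v-\eta_{v'}, && u\in i',\ v'\in j.
\end{align}
Each determines its primed indices. The two are equal exactly when every primed index equals the unprimed one, which requires $u\in i$ and $v\in j$. This gives $\nu^2s^2$ cells of size two, which we call \emph{crossing}. On each of them, $\sigma_2$ and $\sigma_3$ both flip and $\sigma_1=0$.

\item \emph{Users $1$ and $2$, with label $(u,v)$.} The sums are
\begin{align}
&\alpha_{i'}-\alpha_i-\beta_u-\beta_{u'}-\eta_v, && u'\in i,\ u\in i',\\
&\gamma_j-\gamma_{j'}+\beta_u+\eta_v+\eta_{v'}, && v'\in j,\ v\in j'.
\end{align}
The first determines $u'$, and it determines $(i,i')$ if $i\neq i'$. If $i=i'$ and $u'\neq u$, then $i$ is the unique line through $u$ and $u'$. If $i=i'$ and $u'=u$, the sum is $\beta_u-\eta_v$, for each of the $s$ lines through $u$. Likewise, the second determines its indices unless $j=j'$ and $v'=v$, in which case it is also $\beta_u-\eta_v$. Comparing coordinates shows that the two forms agree in no other case. So each label gives one cell of size $2s$, and all its other cells are single points.

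\item \emph{Users $1$ and $3$, with label $(i,j)$.} The sums are
\begin{align}
&-\alpha_i-\alpha_{i'}+\beta_u-\beta_{u'}-\gamma_j, && u'\in i',\ u\in i,\\
&\alpha_i+\gamma_j+\gamma_{j'}+\eta_{v'}-\eta_v, && v'\in j',\ v\in j.
\end{align}
The same argument applies, since two distinct lines meet in exactly one point. Each label gives one cell of size $2s$, with sum $\alpha_i-\gamma_j$, and all its other cells are single points.
\end{itemize}
We call the $2\nu^2$ cells of size $2s=2^8$ \emph{large}. Put $g=2\nu^2s^2/|G|^2$. The diagonal, crossing and large cells have total probabilities $g$, $g$ and $2g/s=g/64$, respectively.

\medskip\noindent
\textit{Rate.} Take $D=8\nu$ and split the block into two halves. Use the above quantizers on the first half. On the second half, let users $1$ and $2$ exchange their rows of the table. Now $\sigma_r\in\F_2^2$ lists the two sides of user $r$. The halves are independent, so
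\begin{align}
H(W|\Psi)=2\left(g+g+8\cdot\frac{g}{64}\right)=\frac{17g}{4}.
\end{align}
In each half, both $\Sigma_1$ and $\Sigma_2$ are constant on diagonal cells. On a crossing cell of the first half, $\Sigma_2$ is constant and $\Sigma_1$ identifies the point. In the second half, these roles are reversed. On a large cell, each $\Sigma_j$ has at most one bit of entropy, and $Z$ has at most eight. Hence
\begin{align}
H(\Sigma_j|\Psi)&\leq g+2\cdot\frac{g}{64}=\frac{33g}{32},\qquad j=1,2,\\
H(Z|\Psi,\Sigma_1,\Sigma_2)&\leq 2\cdot8\cdot\frac{g}{64}=\frac g4.
\end{align}
Substituting in (\ref{eq:Gamma}),
\begin{align}
\Gamma\geq\frac{17g}{4}-\frac{99g}{32}-\frac g2=\frac{21g}{32}>0.
\end{align}
Thus $R^*<2$ for $p=3$ as well.

\subsubsection{Zero-Error Converse}
We may assume $\lambda=-1$. Suppose that two distinct inputs of a zero-error code give the same messages. They have the same value of $a^n-b^n$, so they are $(a^n,b^n)$ and $(a^n+d,b^n+d)$ for some $d\neq0$. The inputs $(a^n+d,b^n)$ and $(a^n,b^n+d)$ then give the same $J_1$ and $J_2$. They also have the same sum, and hence the same $J_3$. But their demands differ by $2d\neq0$, a contradiction. So $J$ determines $W^n$, and $M_1M_2M_3\geq q^{2n}$.

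\subsection{Proof of Theorem \ref{thm:gen}}
\subsubsection{Achievability}
Let $N\subseteq\ker B$ be nonzero and stable, with basis $u_1,\ldots,u_r$. We work with blocks $w\in V^r$ and apply all maps componentwise. Put $u=(u_1,\ldots,u_r)$ and $d_k=A_ku$. Call user $k$ \emph{active} if $d_k\neq0$.

Let $U_k$ be the class of $A_kw$ modulo $\F_pd_k$, and let $U=(U_1,\ldots,U_K)$. Then $U$ determines $w$ exactly up to the $\F_p$-subspace
\begin{align}
\mathcal{D}=\{\delta\in V^r: A_k\delta\in\F_pd_k\mbox{ for all }k\},
\end{align}
which contains $u\neq0$. By \cite{SW}, the receiver can be given $U$ at a cost of
\begin{align}
H(U)=rm\log q-\log|\mathcal{D}|<rm\log q\label{eq:HU}
\end{align}
bits per block. For $\delta\in\mathcal{D}$ and active $k$, write $A_k\delta=t_k(\delta)d_k$. The map $\delta\mapsto t(\delta)$ is $\F_p$-linear and injective. Its image $\mathcal{T}$ contains the all-ones vector $t(u)$.

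We claim that if all entries of $t(\delta)$ are $0$ or $1$, then $\delta\in N^r$. Let $S$ be the support of $t(\delta)$. Then $\delta\in N_{S^c}^r$ and $u-\delta\in N_S^r$. Every basis vector of $N$ thus lies in $N_S+N_{S^c}$. This sum is direct, so (\ref{eq:stable}) places both components of each basis vector in $N$. This proves the claim.

Consequently, if $\mathcal{T}$ is spanned by vectors with entries in $\{0,1\}$, then $\mathcal{D}\subseteq N^r$. In that case $U$ determines $Bw$, and (\ref{eq:HU}) gives $R^*<m$. This always happens when $p=2$.

Now let $p$ be odd and $K\leq3$. The spanning condition holds if $\mathcal{T}$ has dimension one or is the whole space. What remains is the case of three active users and
\begin{align}
\mathcal{T}=\{t\in\F_p^3:\mu\cdot t=0\},\qquad \mu\neq0,\quad \mu_1+\mu_2+\mu_3=0.
\end{align}
If some $\mu_k=0$, then $\mathcal{T}$ is spanned by $(1,1,1)$ and the $k$th unit vector. So we may assume that all $\mu_k$ are nonzero.

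In the space $\bigoplus_k(A_kV)^r$, consider the $\F_p$-subspaces
\begin{align}
\mathcal{C}=\{(A_1w,A_2w,A_3w):w\in V^r\},\qquad \mathcal{L}=\{(t_1d_1,t_2d_2,t_3d_3):t\in\F_p^3\}.
\end{align}
The functional $\mu\cdot t$ on $\mathcal{L}$ vanishes on $\mathcal{L}\cap\mathcal{C}$, because this intersection corresponds to $\mathcal{T}$. It therefore extends to an $\F_p$-linear functional on the whole space that vanishes on $\mathcal{C}$. Write the extension as $\sum_k\mu_kf_k$, where $f_k$ acts on the $k$th summand. Then $f_k(d_k)=1$.

User $k$ can compute $T_k=f_k(A_kw)$, and $\mu\cdot T=0$ for every $w$. Adding $\delta\in\mathcal{D}$ to $w$ adds $t(\delta)$ to $T$. Hence $T$ is uniform on $\mathcal{T}$. The symbols $\mu_1T_1$, $\mu_2T_2$ and $-\mu_3T_3$ thus form a four-line instance over $\F_p$. For $\lambda=-\mu_1/\mu_2\notin\{0,1\}$, its demand is $\mu_1(T_1-T_2)$. By Theorem \ref{thm:four}, the receiver can learn $T_1-T_2$ at a cost of fewer than $2\log p=\log|\mathcal{D}|$ bits per block.

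If two blocks have the same $U$ and the same $T_1-T_2$, their difference $\delta\in\mathcal{D}$ has $t_1=t_2$, and hence $t_3=t_1$. Then $\delta=t_1u\in N^r$, so the two blocks have the same demand. The receiver therefore recovers $Bw$. By (\ref{eq:HU}), the total cost is below $rm\log q$ bits per block, and $R^*<m$.

\subsubsection{Converse}
Fix a code with messages $J=(J_1,\ldots,J_K)$. For a subspace $N$, define the equivocation
\begin{align}
\Delta(N)=H(W^n\bmod N\,|\,J),
\end{align}
where the reduction is applied to each sample. Suppose that $N\subseteq N_S+N_{S^c}$, and let $N'=(N\cap N_S)+(N\cap N_{S^c})$. We show that
\begin{align}
\Delta(N')\leq3\Delta(N).\label{eq:peel}
\end{align}

The observations of the users in $S$ are equivalent to $W_S=W\bmod N_S$. Define $W_{S^c}$ in the same way, and let
\begin{align}
C&=W\bmod (N_S+N_{S^c}),\\
Y&=W\bmod (N_S+(N\cap N_{S^c})),\\
Y'&=W\bmod (N_{S^c}+(N\cap N_S)).
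\end{align}
The variable $C$ is a function of each of $W_S$, $W_{S^c}$ and $W\bmod N$. In particular, $H(C^n|J)\leq\Delta(N)$. Given $C$, the data are uniform on a coset of the direct sum $N_S\oplus N_{S^c}$. Hence $W_S^n$ and $W_{S^c}^n$ are conditionally independent given $C^n$.

Both $Y^n$ and the messages $J_S$ of the users in $S$ are functions of $W_S^n$. The other messages are functions of $W_{S^c}^n$. Therefore,
\begin{align}
H(Y^n|J,C^n)&=H(Y^n|J_S,C^n)\\
&=H(Y^n|J,W_{S^c}^n)\\
&\leq\Delta(N),\label{eq:last}
\end{align}
where (\ref{eq:last}) holds because $W\bmod N$ and $W_{S^c}$ together determine $W\bmod(N\cap N_{S^c})$, and hence $Y$. By symmetry, $H(Y'^n|J,C^n)\leq\Delta(N)$. Since $N_S\cap N_{S^c}=\{0\}$, the pair $(Y,Y')$ determines $W\bmod N'$. Thus
\begin{align}
\Delta(N')\leq H(C^n|J)+H(Y^n|J,C^n)+H(Y'^n|J,C^n)\leq3\Delta(N),
\end{align}
which proves (\ref{eq:peel}).

Now suppose that $\ker B$ contains no nonzero stable subspace. Every nonzero $N\subseteq\ker B$ then has a set $S$ with $N\subseteq N_S+N_{S^c}$ and $N'\subsetneq N$. Starting from $\ker B$, we reach $\{0\}$ after at most $m$ applications of (\ref{eq:peel}). So
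\begin{align}
H(W^n|J)\leq3^m\Delta(\ker B)=3^mH(Z^n|J).
\end{align}
For codes with vanishing error, Fano's inequality gives $H(Z^n|J)=o(n)$. Hence
\begin{align}
\sum_k\log M_k\geq H(W^n)-H(W^n|J)=nm\log q-o(n),
\end{align}
and $R^*=m$.

\end{document}
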